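# A Dichotomy for Oblivious Dimensionality Reduction in Euclidean Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of dimensions that a random projection needs in order to preserve a geometric optimization problem has so far been worked out one problem at a time. We determine it for a whole class: place the $k$ vertices of a regular weighted graph on $k$ of $n$ data points so as to maximize the total edge length. The class contains maximum matching, max-TSP, hypermatching, max-bisection and remote-clique. For a Gaussian map and fixed accuracy, the necessary and sufficient dimension has order $\min\{\lambda,\ h+\log(n/k)\}$. Here $\lambda$ is the doubling dimension of the data, and $h$ counts how often the graph can be recursively bisected while each level cuts noticeably more than half of its edges.

For $n=k$ we prove two further results. Constant dimension always gives distortion $\sqrt{1+\theta}+\varepsilon$, where $-\theta$ is the least eigenvalue of the normalized graph, and for packings of a symmetric graph no oblivious map does better. Moreover, a dimension-free $(1+\varepsilon)$-reduction exists, by any oblivious map, linear or not, exactly when $h$ is bounded.

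## 1. Introduction

Many algorithms for Euclidean problems become slow in high dimension. A common remedy is to multiply the input by a random matrix with few rows and solve the smaller instance. The matrix is chosen without seeing the data, which makes the method suitable for streams and distributed inputs. With $O(\varepsilon^{-2}\log n)$ rows it preserves all distances among $n$ points (Johnson & Lindenstrauss, 1984).

A particular objective may need far fewer rows. The dimension can be made independent of $n$ for $k$-median and $k$-means (Makarychev et al., 2019) and for Max-Cut (Lammersen et al., 2009; Chen et al., 2023). Other bounds use the *doubling dimension* $\lambda$ of the data, the least number such that every ball is covered by $2^\lambda$ balls of half the radius. They cover nearest neighbors (Indyk & Naor, 2007), facility location and spanning trees (Narayanan et al., 2021; Huang et al., 2025), and clustering with discrete centers (Jiang et al., 2025). Such bounds must depend on the objective, since no map can preserve all distances in a dimension that depends only on $\lambda$ (OpenAI, 2026).

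The closest work to ours is by Gao et al. (2025), who studied maximization. They showed that $O(\varepsilon^{-2}\lambda\log\frac1\varepsilon)$ dimensions suffice for maximum matching, max-TSP and several other problems, and they asked how far this extends. They also found a threshold: for matching, the distortion stays at $\sqrt2$ from constant dimension up to about $\log n$. For max-TSP they proved an upper bound of $2$ and expected $\sqrt2$. These results do not explain why matching needs $\log n$ dimensions while Max-Cut needs a constant number.

This leads to two questions. *Which feature of a maximization problem determines the dimension it needs? What determines the loss below that dimension?*

### 1.1 Our Contributions

A *pattern* is a symmetric nonnegative $k\times k$ matrix $W$ with zero diagonal whose entries sum to $1$. It is *regular* if every row sums to $1/k$. A dataset $P$ is a multiset of $n\ge k$ points in $\mathbb R^d$. A *solution* is a sequence $y=(y_1,\dots,y_k)$ of points of $P$, drawn without replacement. We set
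$$\operatorname{cost}(y)=\sum_{i,j}W_{ij}\|y_i-y_j\|,\qquad \operatorname{opt}(P)=\max_y\operatorname{cost}(y).$$
This is the Euclidean case of maximum quadratic assignment (Nagarajan & Sviridenko, 2009). We write $\mathbf E_W$ for the expectation over a pair $(i,j)$ drawn from $W$. For regular $W$, we let $-\theta\in[-1,0)$ be the least eigenvalue of $kW$.

**Definition 1.1.** Colorings $\chi_1,\dots,\chi_h:[k]\to\{\pm1\}$, with $2^h\le k$, form a *halving sequence* if each $\chi_r$ sums to $0$ or $\pm1$ on every level set of $(\chi_1,\dots,\chi_{r-1})$. The *depth* $h_\delta$ of $W$ is the greatest length of a halving sequence with $\mathbf E_W[\chi_r(i)\chi_r(j)]\le-\delta$ for all $r$.

Thus every level halves all current parts and cuts at least a $(1+\delta)/2$ fraction of the total weight.

**Definition 1.2.** An *oblivious map* is a random measurable map $\Phi:\mathbb R^d\to\mathbb R^t$ that is independent of the data. Its *distortion* on a class of datasets is the least $D$ such that, for some $s>0$ and all $P$ in the class,
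$$s\operatorname{opt}(P)\le \mathbf E\operatorname{opt}(\Phi(P))\le Ds\operatorname{opt}(P).$$
A *Gaussian JL map* is a $t\times d$ matrix $G$ with independent $N(0,1/t)$ entries. We write $D_t$ for its distortion on $n$-point datasets of doubling dimension at most $\lambda$, over all $d$. We assume $\lambda\ge1$.

Our main result answers the first question.

**Theorem 1.3.** *Let $W$ be regular and put $\tau_\delta=\min\{\lambda,\ h_\delta+\log(n/k)\}$. There are absolute constants $c,C>0$ such that the following hold for $\varepsilon,\delta\in(0,1)$.*

1. *If $\delta\le(\varepsilon/C)^{18}$ and $t\ge C_\varepsilon(1+\tau_\delta)$, then $D_t\le1+\varepsilon$. Here $C_\varepsilon=2^{O(\varepsilon^{-12})}$.*
2. *If $\tau_\delta\ge C/\delta^2$ and $t\le c\,\tau_\delta$, then $D_t\ge1+\delta^2/16$.*

Part 1 combines Theorems 2.1 and 3.1, and part 2 is Theorem 4.1. The upper bounds also hold with probability $9/10$, and they allow solutions to be lifted back to $P$.

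| Problem | Order of the dimension for $1+\varepsilon$ | Distortion in large constant dimension |
|---|---|---|
| Max matching, max-TSP | $\min\{\lambda,\log n\}$ | $\sqrt2$ |
| Partition into groups of fixed size $r$ | $\min\{\lambda,\log n\}$ | $\sqrt{r/(r-1)}$ |
| Partition into groups of size $\ge1/\varepsilon$ | $1$ | at most $1+\varepsilon$ |
| Any regular graph of bounded degree | $\min\{\lambda,\log n\}$ | at most $\sqrt{1+\theta}$ |
| Max-bisection, any dense regular graph | $1$ | $1$ |
| Remote-clique of size $k$ | $1+\min\{\lambda,\log(n/k)\}$ | unbounded as $n/k\to\infty$ |

*Table 1: Some consequences, for small fixed $\varepsilon$. All rows but the last have $n=k$. The last column is up to $\varepsilon$, with $\lambda$ unrestricted. The required depth estimates are in Appendix A.*

The bound in terms of $\lambda$ does not need regularity. Dimension $O(\varepsilon^{-2}\lambda)$ preserves all solutions for *every* pattern (Theorem 2.1). For hypermatching, this removes the quadratic dependence on the group size from the bound of Gao et al.

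**Threshold phenomena.** The answer to the second question is spectral. For every regular pattern with $n=k$, constant dimension gives distortion at most $\sqrt{1+\theta}+\varepsilon$ (Theorem 3.1). Since $\theta\le1$, the factor $\sqrt2$ holds for all of these problems, including max-TSP. For disjoint copies of a vertex- and edge-transitive graph, no oblivious map beats $\sqrt{1+\theta}$ by more than $O(\varepsilon)$ until the dimension reaches $\Omega_\varepsilon(\log n)$ (Theorem 5.1). The constant for matching is thus the case $\theta=1$ of an eigenvalue bound in the style of Hoffman (1970).

Theorems 3.1 and 5.1 together give the dichotomy of the title.

**Corollary 1.4.** *For a family of regular patterns with $n=k$ and no restriction on $\lambda$, the following are equivalent.*

1. *For every $\varepsilon>0$, oblivious maps into some fixed dimension achieve distortion $1+\varepsilon$ on the whole family, in every ambient dimension.*
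2. *The same is true of Gaussian JL maps.*
3. *For every $\delta>0$, the depth $h_\delta$ is bounded on the family.*

**Techniques and scope.** The main step does not involve projections. We show that the vertices of any solution can be split into a few large classes so that shuffling the points within each class retains much of the cost. A shuffled solution is an average over many pairs of points, so it is preserved by any map that preserves most pairs.

Arguments based on preserving most pairs appear in Makarychev et al. (2019) and Chen et al. (2023). We build the classes by an energy increment, as in weak regularity (Frieze & Kannan, 1999) and correlation rounding (Barak et al., 2011). The square root in $\sqrt{1+\theta}$ comes from a positive definite kernel of Schoenberg (1938).

Three limitations remain. The characterization covers only regular patterns. The constant $C_\varepsilon$ is exponential in a power of $1/\varepsilon$. For arbitrary oblivious maps and general patterns, our lower bound has order $\sqrt{h_\delta}$ rather than $h_\delta$.

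### 1.2 Preliminaries

Logarithms are in base $2$, and $c,C$ are positive absolute constants. We write $\mathbf E_i$ for the average over $i\in[k]$. We use the inequality
$$\sqrt z\ \ge\ 1+\tfrac12(z-1)-\tfrac12(z-1)^2\qquad(z\ge0).\tag{1}$$
For a unit vector $v$, let $s_t=\mathbf E\|Gv\|$. Standard estimates give
$$1-\tfrac1t\le s_t\le1,\qquad \mathbf E\big|\|Gv\|-1\big|\le\sqrt{2/t},\qquad \Pr(\|Gv\|>1+r)\le e^{-tr^2/2}.\tag{2}$$
A uniformly random solution shows that
$$\operatorname{opt}(P)\ge n^{-2}\sum_{p,p'\in P}\|p-p'\|.\tag{3}$$

**Lemma 1.5.** *We have $D_t=\sup_P \mathbf E\operatorname{opt}(GP)/(s_t\operatorname{opt}(P))$, and $D_t$ is nonincreasing in $t$.*

*Proof.* The ratio is at least $1$, as one sees by fixing an optimal solution. It equals $1$ when $P$ occupies two locations. This gives the formula.

For $t'<t$, let $\Theta$ be a random orthogonal projection onto $t'$ dimensions, scaled by $\sqrt{t/t'}$. Then $\Theta G$ is a Gaussian JL map, and $\mathbf E_\Theta\|\Theta y\|=(s_{t'}/s_t)\|y\|$ for all $y$. Fixing an optimal solution of $GP$ gives $\mathbf E_\Theta\operatorname{opt}(\Theta GP)\ge(s_{t'}/s_t)\operatorname{opt}(GP)$. ∎

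Let $W$ be regular and let $\Pi$ be a partition of $[k]$. Draw $(i,j)$ from $W$. Then draw $a$ and $a'$ independently and uniformly from the classes of $i$ and $j$. Each of $a,a'$ is uniform on $[k]$. The *shuffled cost* of $y$ is
$$\operatorname{sh}_\Pi(y)=\mathbf E\|y_a-y_{a'}\|.$$
For the partition into singletons it equals $\operatorname{cost}(y)$. Merging classes on which $y$ vanishes does not change it.

**Lemma 1.6.** *Shuffled costs have the following properties.*

1. *If the points of $y$ are permuted uniformly within each class, the expected cost is at least $\operatorname{sh}_\Pi(y)$.*
2. *$|\operatorname{sh}_\Pi(y)-\operatorname{sh}_\Pi(y')|\le2\,\mathbf E_i\|y_i-y_i'\|$.*
3. *Let $J$ be a class of $\Pi$ and let $B\subseteq J$. Let $\bar y$ be $y$ with its entries in $B$ replaced by $0$. Put $\mu=\mathbf E_i\|y_i\|$ and $\beta=\frac1k\sum_{i\in B}\|y_i\|$. Then*
$$\operatorname{sh}_\Pi(y)\ge\operatorname{sh}_\Pi(\bar y)+2\beta-4\mu|B|/|J|.$$

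*Proof.* Sampling without replacement only excludes the case $a=a'$, which contributes $0$. This proves part 1. Part 2 is the triangle inequality. For part 3, checking the cases gives
$$\|y_a-y_{a'}\|\ge\|\bar y_a-\bar y_{a'}\|+\mathbf 1_B(a)\big(\|y_a\|-2\|y_{a'}\|\big)+\mathbf 1_B(a')\big(\|y_{a'}\|-2\|y_a\|\big).$$
Given $(i,j)$, the indices $a,a'$ are independent, and each lies in $B$ with probability at most $|B|/|J|$. Now take expectations. ∎

## 2. Arbitrary Patterns for Doubling Sets

In this section $W$ need not be regular.

**Theorem 2.1.** *For every pattern and every dataset $P$ of doubling dimension at most $\lambda$,*
$$\mathbf E\max_y\big|\operatorname{cost}(Gy)-\operatorname{cost}(y)\big|\le C\sqrt{\lambda/t}\,\operatorname{opt}(P),$$
*where the maximum is over all solutions.*

As in Gao et al. (2025), we bound the expected error on a sequence of nested balls. The next lemma supplies one center that works for every pattern.

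Pad $W$ with isolated vertices so that it has $n$ vertices, and order its row sums as $w_1\ge\dots\ge w_n$. Let $B(o,r_0)$ be a smallest ball that is centered at a point of $P$ and contains at least $3n/4$ points. Order the points $p_1,\dots,p_n$ by decreasing distance $r_i=\|p_i-o\|$.

**Lemma 2.2.** $\sum_iw_ir_i\le8\operatorname{opt}(P)$.

*Proof.* By minimality, every point of $P$ is at distance at least $r_0$ from more than $n/4$ points. Hence (3) gives $r_0\le4\operatorname{opt}(P)$.

Let $p_1,\dots,p_m$ be the points outside the ball, so $m\le n/4$. Give $p_i$ to vertex $i$ with probability $1/2$, independently for $i\le m$. Put the unused outside points on a uniformly random set of vertices from $\{m+1,\dots,n\}$. Fill all remaining vertices with points of the ball.

Fix $i\le m$ and $j\ne i$. With probability at least $1/4$, vertex $i$ receives $p_i$ and vertex $j$ receives a point of the ball. Their distance is then at least $r_i-r_0$. Therefore $\sum_{i\le m}w_i(r_i-r_0)\le4\operatorname{opt}(P)$. Adding the bound on $r_0$ proves the lemma. ∎

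*Proof of Theorem 2.1.* The matrix deviation inequality (Liaw et al., 2017) states that for bounded $T\subset\mathbb R^d$ and a standard Gaussian vector $g$,
$$\mathbf E\sup_{v\in T}\big|\|Gv\|-\|v\|\big|\le Ct^{-1/2}\,\mathbf E\sup_{v\in T}|\langle g,v\rangle|.$$
For $\ell\in\mathbb Z$, let $Z_\ell$ be the largest additive error of a distance within $P\cap B(o,2^\ell)$. For every $j\ge0$, this set is covered by $2^{j\lambda}$ balls of radius $2^{\ell-j}$. Dudley's bound therefore gives $\mathbf EZ_\ell\le C2^\ell\sqrt{\lambda/t}$.

In any solution, consider the pairs whose farther endpoint is at distance in $(2^{\ell-1},2^\ell]$ from $o$. Each has error at most $Z_\ell$, and their total weight is at most $2\sum_{i:r_i>2^{\ell-1}}w_i$. The expected maximum error is thus at most
$$2\sum_iw_i\sum_{\ell:\,2^{\ell-1}<r_i}\mathbf EZ_\ell\ \le\ 8C\sqrt{\lambda/t}\,\sum_iw_ir_i.$$
Lemma 2.2 completes the proof. ∎

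## 3. Upper Bounds without the Doubling Assumption

From now on $W$ is regular.

**Theorem 3.1.** *Let $\varepsilon\in(0,1)$, $\delta\le(\varepsilon/C)^{18}$, and $C_\varepsilon=2^{O(\varepsilon^{-12})}$ be suitably large. Suppose that either*

- *(a) $t\ge C_\varepsilon(1+\log(n/k))$ and $\alpha=\sqrt{1+\theta}$, or*
- *(b) $t\ge C_\varepsilon(1+h_\delta+\log(n/k))$ and $\alpha=1$.*

*Then $D_t\le\alpha+\varepsilon$ for every $\lambda$. Moreover, for every $P$, the following hold with probability at least $9/10$. First,*
$$(1-\varepsilon)\operatorname{opt}(P)\le\operatorname{opt}(GP)\le(\alpha+\varepsilon)\operatorname{opt}(P).$$
*Second, every solution $y$ has a shuffle, determined by $Gy$ and $W$, whose expected cost in $P$ is at least $\operatorname{cost}(Gy)/(\alpha+\varepsilon)-\varepsilon\operatorname{opt}(P)$.*

Call a partition of $[k]$ *$\delta$-rigid* if $\mathbf E_W[f_if_j]\ge-\delta$ for every $f\in[-1,1]^k$ that sums to zero on each class. Every refinement of a $\delta$-rigid partition is $\delta$-rigid. The theorem follows from two lemmas.

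**Lemma 3.2 (Shuffling).** *Let $\varepsilon\in(0,1)$, and let $\Pi_0$ be a partition of $[k]$ into $q$ classes. There is $Q$ with $\log Q\le2^{O(\varepsilon^{-12})}\log(2q)$ for which the following holds. For all points $y_1,\dots,y_k$ in a Euclidean space, there is a partition $\Pi$ whose classes all have size at least $k/Q$ and such that*
$$\operatorname{cost}(y)\le(\alpha+41\varepsilon)\operatorname{sh}_\Pi(y).$$
*Here $\alpha=\sqrt{1+\theta}$ in general, and $\alpha=1$ if $\Pi_0$ is $\varepsilon^{18}$-rigid.*

**Lemma 3.3.** *There is a $\delta$-rigid partition with at most $2^{h_\delta+1}$ classes.*

*Proof.* If $k<2^{h_\delta+1}$, take the singletons. Otherwise take the level sets of a longest halving sequence in Definition 1.1. Suppose that some $f$ violates rigidity. We apply pipage rounding (Ageev & Sviridenko, 2004).

Let $f_a,f_b\in(-1,1)$ be two coordinates in one class. The form $\mathbf E_W[f_if_j]$ is concave along the direction $e_a-e_b$, since its quadratic coefficient is $-2W_{ab}$. So we can move along this line, without increasing the form, until one of the two coordinates reaches $\pm1$.

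Eventually each class has at most one coordinate in $(-1,1)$. That coordinate is $0$, because the class sums to zero. The form is affine in each single coordinate, so these zeros can be set to $\pm1$ one at a time without increasing it. The resulting coloring extends the halving sequence, a contradiction. ∎

*Proof of Theorem 3.1.* In case (a), let $\Pi_0$ have one class. In case (b), take $\Pi_0$ from Lemma 3.3. Let $Q$ be given by Lemma 3.2, and put
$$X=(Q/k)^2\sum_{p,p'\in P}\big(\|Gp-Gp'\|-(1+\varepsilon)\|p-p'\|\big)_+.$$
By (2), (3) and the choice of $t$,
$$\mathbf EX\le2(Qn/k)^2e^{-t\varepsilon^2/2}\operatorname{opt}(P)\le\varepsilon\operatorname{opt}(P).$$

Let $y$ be any solution, and apply Lemma 3.2 to $Gy$. Any two classes, equal or not, span at least $(k/Q)^2$ ordered pairs. Hence $\operatorname{sh}_\Pi(Gy)\le(1+\varepsilon)\operatorname{sh}_\Pi(y)+X$, and so
$$\operatorname{cost}(Gy)\le(\alpha+41\varepsilon)\big((1+\varepsilon)\operatorname{sh}_\Pi(y)+X\big).$$
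By Lemma 1.6(1), $\operatorname{sh}_\Pi(y)$ is at most the expected cost of a shuffle of $y$, which is at most $\operatorname{opt}(P)$.

Taking expectations bounds $D_t$, and Markov's inequality for $X$ gives the other upper bounds. For the lower bound on $\operatorname{opt}(GP)$, apply (2) and Markov's inequality to one optimal solution of $P$. Finally, rescale $\varepsilon$. ∎

### 3.1 Proving Lemma 3.2

We first extend rigidity to vectors, by the Gaussian truncation used for Grothendieck's inequality (see Alon & Naor, 2006).

**Lemma 3.4.** *Let vectors $f_1,\dots,f_k$ of norm at most $1$ sum to zero on each class of a $\delta$-rigid partition. Then $\mathbf E_W\langle f_i,f_j\rangle\ge-5\delta^{1/3}$.*

*Proof.* Put $g_i=\langle f_i,\xi\rangle$, where $\xi$ is a standard Gaussian vector. Clip $g$ to $[-T,T]$ to obtain $g'$, and subtract the class means from $g'$ to obtain $g''$. Then $|g''_i|\le2T$, so $\mathbf E_W[g''_ig''_j]\ge-4T^2\delta$.

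Use the norm $\|g\|_2^2=\mathbf E_ig_i^2$, in which the form $\mathbf E_W[g_ig_j]$ has operator norm $1$. Subtracting class means is an orthogonal projection that fixes $g$. Hence $\|g''\|_2\le\|g\|_2$ and $\|g-g''\|_2\le\|g-g'\|_2$. Also $|g_i-g'_i|\le g_i^2/(4T)$. Averaging over $\xi$ gives
$$\mathbf E_W\langle f_i,f_j\rangle\ge-4T^2\delta-2\,\mathbf E_\xi\big[\|g\|_2\|g-g'\|_2\big]\ge-4T^2\delta-1/T.$$
Take $T=\delta^{-1/3}$. ∎

The next lemma treats bounded points and is the core of the argument.

**Lemma 3.5.** *Let $\|y_i\|\le1$ for all $i$, let $\gamma\in(0,1)$, and let $\Pi_0$ have $q$ classes. There is a refinement $\Pi$ of $\Pi_0$ with $\log|\Pi|\le2^{1/\gamma^2}\log(8q/\gamma)$ such that*
$$\operatorname{cost}(y)\le\alpha\operatorname{sh}_\Pi(y)+20\sqrt\gamma.$$
*Here $\alpha=\sqrt{1+\theta}$ in general, and $\alpha=1$ if $\Pi_0$ is $\gamma^3$-rigid.*

*Proof.* **Constructing the partition.** First split each class into at most $2/\gamma$ parts, so that $\|y_i\|^2$ varies by at most $\gamma$ within each part.

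Given the current partition, let $u_i$ be the mean of $y$ over the class of $i$, and put $z_i=y_i-u_i$. For each class $K$, choose $v_K\in\{y_1,\dots,y_k\}$ to maximize $\sum_{a\in K}|\langle z_a,v_K\rangle|$. Let $V$ consist of all class means, all the vectors $v_K$, and their negatives. Put
$$\eta_i=\max_{v\in V}\langle z_i,v\rangle.$$
If $\mathbf E_i\eta_i>\gamma$, split each class according to which $v$ attains this maximum, and repeat.

Let $u_i'$ be the means after such a split. On a new class with maximizer $v$, we have $\|u_i'-u_i\|\ge\langle u_i'-u_i,v\rangle$, and the right side is the average of $\eta$ over that class. Thus $\mathbf E_i\|u_i'-u_i\|^2>\gamma^2$. By orthogonality, $\mathbf E_i\|u_i\|^2$ grows by more than $\gamma^2$, so there are at most $\gamma^{-2}$ rounds. Since $|V|\le4|\Pi|$, each round at most squares $4|\Pi|$. This proves the size bound, and at the end
$$\mathbf E_i\eta_i\le\gamma.\tag{4}$$

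**The shuffled cost.** Let $\sigma_i^2$ be $\gamma$ plus the average of $\|z_a\|^2$ over the class of $i$. Define
$$b_{ij}=\big(\|u_i-u_j\|^2+\sigma_i^2+\sigma_j^2\big)^{1/2},\qquad \bar b=\mathbf E_Wb_{ij}.$$
If $m_i$ is the average of $\|y_a\|^2$ over the class of $i$, then
$$b_{ij}^2=m_i+m_j-2\langle u_i,u_j\rangle+2\gamma.\tag{5}$$
For $a$ and $a'$ in the classes of $i$ and $j$, we have
$$\langle y_a,y_{a'}\rangle=\langle u_i,u_j\rangle+\langle z_a,y_{a'}\rangle+\langle u_i,z_{a'}\rangle.$$
Together with (5), this gives
$$\big|\|y_a-y_{a'}\|^2-b_{ij}^2\big|\le4\gamma+2|\langle z_a,y_{a'}\rangle|+2\eta_{a'}.$$
Fix $a'$ and average over $a$ in its class $K$. By the choice of $v_K$, the average of $|\langle z_a,y_{a'}\rangle|$ is at most that of $\eta_a$. By (4), the right side therefore has expectation at most $8\gamma$. Since $|\sqrt x-\sqrt{x'}|\le\sqrt{|x-x'|}$, we conclude that
$$\bar b\le\operatorname{sh}_\Pi(y)+\sqrt{8\gamma}.\tag{6}$$

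**The true cost.** Expanding $y_i=u_i+z_i$ and using (5) gives
$$\|y_i-y_j\|^2\le b_{ij}^2-2\langle z_i,z_j\rangle+2\eta_i+2\eta_j.$$
Apply $x\le\frac{\alpha b}2+\frac{x^2}{2\alpha b}$ with $x=\|y_i-y_j\|$ and $b=b_{ij}\ge\sqrt{2\gamma}$. For $\alpha\ge1$, (4) yields
$$\operatorname{cost}(y)\le\frac\alpha2\,\bar b+\frac1{2\alpha}\Big(\bar b-\mathbf E_W\frac{2\langle z_i,z_j\rangle}{b_{ij}}\Big)+\sqrt{2\gamma}.\tag{7}$$

The key observation is that the matrix $(1/b_{ij})$ is positive semidefinite. Indeed,
$$\frac1{b_{ij}}=\frac2{\sqrt\pi}\int_0^\infty e^{-x^2\|u_i-u_j\|^2}\,e^{-x^2\sigma_i^2}\,e^{-x^2\sigma_j^2}\,dx,$$
and the Gaussian kernel is positive semidefinite. Hence $1/b_{ij}=\langle\psi_i,\psi_j\rangle$ for vectors $\psi_i$ that depend only on the class of $i$.

Put $f_i=\sqrt2\,z_i\otimes\psi_i$. These vectors sum to zero on each class, and $\langle f_i,f_j\rangle=2\langle z_i,z_j\rangle/b_{ij}$. Since $b_{ii}=\sqrt2\sigma_i$ and $b_{ij}\ge(\sigma_i+\sigma_j)/\sqrt2$, we have
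$$\|f_i\|^2=\frac{\sqrt2\|z_i\|^2}{\sigma_i}\le\frac6{\sqrt\gamma},\qquad \mathbf E_i\|f_i\|^2\le\sqrt2\,\mathbf E_i\sigma_i\le\bar b.$$

By the definition of $\theta$, we get $\mathbf E_W\langle f_i,f_j\rangle\ge-\theta\bar b$. With $\alpha=\sqrt{1+\theta}$, inequality (7) becomes $\operatorname{cost}(y)\le\alpha\bar b+\sqrt{2\gamma}$.

If $\Pi_0$ is $\gamma^3$-rigid, Lemma 3.4 gives $\mathbf E_W\langle f_i,f_j\rangle\ge-30\sqrt\gamma$. With $\alpha=1$, inequality (7) becomes $\operatorname{cost}(y)\le\bar b+15\sqrt\gamma+\sqrt{2\gamma}$.

In both cases (6) completes the proof. ∎

It remains to handle distant points and small classes. We put them all into one class, together with points near the center.

*Proof of Lemma 3.2.* If $k<1/\varepsilon$, use the singletons. Otherwise, move the origin to a point of $y$ that minimizes the average distance to the points of $y$. If this average is $0$, the claim is trivial. So we may scale it to $1$. The partition with one class then has shuffled cost at least $1$.

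Let $B=\{i:\|y_i\|>\varepsilon^{-2}\}$, so $|B|\le\varepsilon^2k$. Put $\beta=\frac1k\sum_{i\in B}\|y_i\|$. Let $R$ consist of $\lceil\varepsilon k\rceil$ indices of smallest norm, so $\frac1k\sum_{i\in R}\|y_i\|\le2\varepsilon$. Let $\bar y$ be $y$ with the entries in $B$ set to zero, and let $y'$ be $y$ with the entries in $B\cup R$ set to zero.

Refine $\Pi_0$ by the set $B\cup R$, and apply Lemma 3.5 to $\varepsilon^2y'$ with $\gamma=\varepsilon^6$. This gives a partition $\Pi_1$ with
$$\operatorname{cost}(y)\le\operatorname{cost}(y')+2\beta+4\varepsilon\le\alpha\operatorname{sh}_{\Pi_1}(y')+2\beta+24\varepsilon.$$

Let $S$ be the union of the classes of size less than $\varepsilon^3k/|\Pi_1|$. Merge all classes inside $J=B\cup R\cup S$, and call the result $\Pi$. Every class of $\Pi$ has size at least $\varepsilon^3k/|\Pi_1|$, which gives the bound on $Q$.

Let $y''$ be $y$ with the entries in $J$ set to zero. Then $\mathbf E_i\|y'_i-y''_i\|\le\varepsilon$ and $\mathbf E_i\|\bar y_i-y''_i\|\le3\varepsilon$. Also $|B|/|J|\le\varepsilon$. Lemma 1.6 gives
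$$\operatorname{sh}_{\Pi_1}(y')\le\operatorname{sh}_\Pi(y'')+2\varepsilon\le\operatorname{sh}_\Pi(\bar y)+8\varepsilon\le\operatorname{sh}_\Pi(y)-2\beta+12\varepsilon.$$
Since $1\le\alpha\le\sqrt2$, we obtain $\operatorname{cost}(y)\le\alpha\operatorname{sh}_\Pi(y)+41\varepsilon$. Return either $\Pi$ or the partition with one class, whichever has the larger shuffled cost. That cost is at least $1$, so the lemma follows. ∎

The partition is computed from $y$ and $\Pi_0$ in polynomial time. In particular, the lifting in Theorem 3.1(a) is efficient.

## 4. Lower Bound for Gaussian Maps

The same kind of dataset is hard for every pattern: copies of standard basis vectors.

**Theorem 4.1.** *If $\tau_\delta\ge C/\delta^2$ and $t\le c\,\tau_\delta$, then $D_t\ge1+\delta^2/16$.*

We use datasets supported on $e_1,\dots,e_m$. Such a dataset has doubling dimension at most $\log m$ and optimum at most $\sqrt2$. The main case is the following.

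**Lemma 4.2.** *Let $t\le h_\delta$ and $4\cdot2^t\le m\le k$. Suppose that $P$ contains $k$ points among which each of $e_1,\dots,e_m$ occurs at most $2k/m$ times, and no other point occurs. Then*
$$\mathbf E\operatorname{opt}(GP)\ge\sqrt2\Big(1+\frac{\delta^2}8-\frac6t-20\sqrt{2^t/m}\Big).$$

*Proof.* Label vertex $i$ by $\chi(i)=(\chi_1(i),\dots,\chi_t(i))$, using a halving sequence from Definition 1.1. Put $\chi_{ij}=\langle\chi(i),\chi(j)\rangle/t$, so that $\mathbf E_W\chi_{ij}\le-\delta$. Each label $\omega\in\{\pm1\}^t$ is carried by $k_\omega$ vertices, where $|k_\omega-k2^{-t}|\le1$.

Next label each $e_a$ by the sign vector of $Ge_a$, with every sign flipped independently with probability $(1-\rho)/2$, where $\rho=\sqrt{\pi\delta}/2$. These labels are independent and uniform. Given the labels, the entries of $\sqrt t\,G$ are independent, with second moment $1$ and fourth moment $3$. An entry whose label is $\pm1$ has mean $\pm\sqrt{\delta/2}$.

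Suppose that $e_a\ne e_b$ have labels $\chi(i)$ and $\chi(j)$. Then $\frac12\|Ge_a-Ge_b\|^2$ has conditional mean $1-\frac\delta2\chi_{ij}$ and conditional variance at most $12/t$. By (1), the conditional expectation of $\|Ge_a-Ge_b\|/\sqrt2$ is at least
$$1-\frac\delta4\chi_{ij}-\frac{\delta^2}8-\frac6t.\tag{8}$$

For each label, choose a uniformly random maximum matching between the vertices and the points with that label. Assign the leftover points in a fixed order. This solution depends on $G$ only through the labels. Call $(i,j)$ *bad* if one endpoint is unmatched, or if both receive copies of the same basis vector.

The number of points with label $\omega$ has mean $k2^{-t}$ and variance at most $2\cdot2^{-t}k^2/m$. So the expected fraction of unmatched vertices is at most $3\sqrt{2^t/m}$. Given the point matched to a vertex $i$ with label $\omega$, vertex $j$ is matched to another copy of it with probability at most $(2k/m)/(k_\omega-1)\le4\cdot2^t/m$. Thus a pair drawn from $W$ is bad with probability at most $10\sqrt{2^t/m}$.

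Expression (8) is at most $2$, and its average over $W$ is at least $1+\delta^2/8-6/t$. Discarding the bad pairs proves the lemma. ∎

*Proof of Theorem 4.1.* One of $\min\{\lambda,h_\delta\}$ and $\min\{\lambda,\log(n/k)\}$ is at least $\tau_\delta/2$. Put $\tau=\lfloor\tau_\delta/2\rfloor$ and $m=2^\tau$.

In the first case $m\le k$. Let $P$ consist of copies of $e_1,\dots,e_m$, with $k$ of its points spread evenly among them. Apply Lemma 4.2 in dimension $\lfloor\tau/2\rfloor$. For large $C$, the two error terms total at most $\delta^2/16$. Lemma 1.5 then gives the claim in this dimension and in all smaller ones.

In the second case, let $P$ contain at least $k$ copies of each of $e_1,\dots,e_m$. Some cut of $W$ has weight at least $1/2$. Place its two sides on the two farthest points of $GP$. Looking at the first coordinate alone gives
$$\mathbf E\operatorname{opt}(GP)\ge\tfrac12\,\mathbf E\operatorname{diam}(GP)=\Omega\big(\sqrt{\tau/t}\big).$$
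For small $c$, this implies $D_t\ge2$. ∎

## 5. Lower Bounds for All Oblivious Maps

We now drop every assumption on the map except that it is oblivious.

**Theorem 5.1.** *Let $n=k$, $0<\varepsilon\le1/3$ and $d\ge\varepsilon^{-2}\log k$. Let $D$ be the distortion of an oblivious map $\Phi:\mathbb R^d\to\mathbb R^t$ on all $k$-point datasets.*

- *(a) If $W$ consists of $N\ge\varepsilon^{-20t}$ disjoint copies of a vertex- and edge-transitive graph, then $D\ge\sqrt{1+\theta}-O(\varepsilon)$.*
- *(b) If $W$ is a cycle and $k\ge\varepsilon^{-22t}$, then $D\ge\sqrt2-O(\varepsilon)$.*
- *(c) If $W$ is an unweighted $\Delta$-regular graph and $k\ge\varepsilon^{-21t}$, then $D\ge1+\frac{\sqrt2-1}{\Delta+1}-O(\varepsilon)$.*
- *(d) If $W$ is any regular pattern and $t\le c\,\varepsilon^7\sqrt{h_\delta}$, then $D\ge1+\delta^2/8-O(\varepsilon)$.*

The idea is to compare independent random points with random points that hide a good solution. A single point has the same distribution in both datasets. In low dimension, this forces the two images to be nearly the same multiset.

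**Lemma 5.2.** *Let $L=14t\ln(1/\varepsilon)$. Let $v_1,\dots,v_k$ be unit vectors with*
$$k^{-2}\sum_{i,j}\exp\big(L|\langle v_i,v_j\rangle|\big)\le1+\varepsilon^6.\tag{9}$$
*Then $D\ge(1-O(\varepsilon))\operatorname{cost}(v)/\sqrt2$.*

*Proof.* Let $x_i=\Gamma v_i$, where $\Gamma$ is a Gaussian JL map into $\mathbb R^d$. Let $x'_1,\dots,x'_k$ be independent $N(0,I/d)$ vectors. By (2) and the bound on $d$,
$$\mathbf E\operatorname{opt}(x)\ge(1-O(\varepsilon))\operatorname{cost}(v),\qquad \mathbf E\operatorname{opt}(x')\le(1+O(\varepsilon))\sqrt2.$$
It therefore suffices to show, for each fixed $\Phi$, that the images $y=\Phi(x)$ and $y'=\Phi(x')$ satisfy
$$\mathbf E\operatorname{opt}(y)\le(1+32\varepsilon)\,\mathbf E\operatorname{opt}(y').\tag{10}$$

All the $y_i$ and $y'_i$ have the law of one random vector $Y$. Claim (10) is trivial if $Y$ is almost surely constant or has infinite mean norm. Otherwise, translate and scale so that $\mathbf E\|Y\|=\min_o\mathbf E\|Y-o\|=1$. Then $\mathbf E\operatorname{opt}(y')\ge1$.

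Call a point an *outlier* if its norm exceeds $\varepsilon^{-2}$. This happens with probability at most $\varepsilon^2$. Let $\beta=\mathbf E[\|Y\|\mathbf 1_{Y\text{ is an outlier}}]$, and let $\bar y,\bar y'$ be the samples with their outliers replaced by $0$.

**The bounded parts.** Partition the ball of radius $\varepsilon^{-2}$ into $M\le(3/\varepsilon^3)^t$ cells of diameter at most $2\varepsilon$. Fix a cell that contains $\bar y_i$ with probability $p$, and let $\hat p$ be the fraction of $\bar y$ that falls in it.

We use Gaussian hypercontractivity in the following form (O'Donnell, 2014, Chapter 11). Two $\rho$-correlated standard Gaussian vectors both lie in a given set of measure $p$ with probability at most $p^{2/(1+|\rho|)}\le p^{2-2|\rho|}$.

If $p\ge\varepsilon^3/M$, then $2\ln(1/p)\le L$. So (9) gives $\operatorname{Var}\hat p\le\varepsilon^6p^2$. For the other cells, use $\mathbf E|\hat p-p|\le2p$. Summing over all cells gives $\sum\mathbf E|\hat p-p|\le3\varepsilon^3$. The same bound holds for $\bar y'$, because the diagonal terms show that (9) also holds for orthonormal vectors.

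Match $\bar y$ to $\bar y'$ within cells as far as possible, and arbitrarily otherwise. The expected average displacement is at most $2\varepsilon+2\varepsilon^{-2}\cdot3\varepsilon^3=8\varepsilon$. Lemma 1.6(2) now gives
$$\mathbf E\operatorname{opt}(y)\le\mathbf E\operatorname{opt}(\bar y)+2\beta\le\mathbf E\operatorname{opt}(\bar y')+2\beta+16\varepsilon.\tag{11}$$

**The outliers.** Order $y'$ so that $\bar y'$ is an optimal solution of its own multiset. Let $B$ be the set of indices of outliers, and let $\mu=\mathbf E_i\|y'_i\|$. Let $J$ consist of $B$ and $\lceil\varepsilon k\rceil$ indices of smallest norm. Let $\Pi$ have the class $J$ and otherwise singletons.

Condition (9) implies $k\ge\varepsilon^{-6}$. Setting $\bar y'$ to zero on $J$ therefore moves it by at most $2\varepsilon\mu$ on average. By Lemma 1.6,
$$\operatorname{opt}(y')\ge\operatorname{sh}_\Pi(y')\ge\operatorname{opt}(\bar y')-8\varepsilon\mu+\frac2k\sum_{i\in B}\|y'_i\|-\frac{4\mu|B|}{\varepsilon k}.$$
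The original samples are independent, so $\mathbf E[\mu|B|/k]\le\varepsilon^2+1/k\le2\varepsilon^2$. Hence $\mathbf E\operatorname{opt}(y')\ge\mathbf E\operatorname{opt}(\bar y')+2\beta-16\varepsilon$. Together with (11), this proves (10). ∎

*Proof of Theorem 5.1.* In each case we choose vectors for Lemma 5.2. Note that $e^L=\varepsilon^{-14t}$.

(a) Let $F$ be the orthogonal projection onto the eigenspace of $-\theta$ in one copy of the graph. It commutes with all automorphisms, so it is constant on the diagonal and constant on the edges. The eigenvalue equation shows that the second constant is $-\theta$ times the first. The normalized columns of $F$ thus give every edge length $\sqrt{2+2\theta}$. Place different copies in orthogonal subspaces. The left side of (9) is then at most $1+e^L/N$.

(b) Cut the cycle into blocks of $\lceil1/\varepsilon\rceil$ consecutive vertices, the last possibly shorter. On block $a$, alternate between $e_a$ and $-e_a$. The cost is $2-O(\varepsilon)$, and the left side of (9) is at most $1+\lceil1/\varepsilon\rceil e^L/k$.

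(c) By Vizing's theorem, some matching contains at least a $1/(\Delta+1)$ fraction of the edges. Give opposite vectors to matched vertices, and make all other pairs orthogonal. The left side of (9) is at most $1+2e^L/k$.

(d) Let $h=h_\delta$. Define $\chi(i)\in\{\pm1\}^h$ and $\chi_{ij}$ as in Lemma 4.2, and put
$$v_i=\sqrt{\delta/(2h)}\,\chi(i)\ \oplus\ \sqrt{1-\delta/2}\,e_i.$$
Then $\langle v_i,v_j\rangle=\frac\delta2\chi_{ij}$ for $i\ne j$. By (1), $\operatorname{cost}(v)\ge\sqrt2(1+\delta^2/8)$.

Each label is carried by at most $2k2^{-h}$ vertices. So, if $S$ is a sum of $h$ independent signs, the left side of (9) is at most
$$1+e^L/k+4\,\mathbf E\big[e^{L|S|/h}-1\big].$$
We have $k\ge2^h$, and $S/\sqrt h$ is subgaussian. For $1\le L\le\sqrt h$, this expression is therefore $1+O(L/\sqrt h)$. The assumption on $t$ gives $L\le14c\,\varepsilon^6\sqrt h$, so (9) holds when $c$ is small. ∎

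In Corollary 1.4, statement 3 implies statement 2 by Theorem 3.1(b), and statement 2 trivially implies statement 1. Statement 1 implies statement 3 by Theorem 5.1(d), with $\varepsilon$ a small multiple of $\delta^2$.

## A. The Depth of Unweighted Regular Graphs

These estimates, with Theorems 1.3, 3.1 and 5.1, give Table 1. For disjoint cliques of size $r$, we also use $\theta=1/(r-1)$.

**Proposition A.1.** *Let $W$ be an unweighted $\Delta$-regular graph on $k$ vertices.*

1. *For every $\delta\in(0,1)$, we have $h_\delta\le8\delta^{-2}\ln\big(8k/(\delta\Delta)\big)$.*
2. *For $\delta\le1/(2\Delta+2)$, we have $h_\delta\ge\log k-2\log(4\Delta+4)$.*

*Proof.* For part 1, let $h=h_\delta\ge1$ and define $\chi_{ij}$ as in Lemma 4.2. Since $\chi_{ij}\ge-1$ and $\mathbf E_W\chi_{ij}\le-\delta$, the pairs with $\chi_{ij}\le-\delta/2$ have total weight at least $\delta/2$. Each label is carried by at most $2k2^{-h}$ vertices. By Hoeffding's inequality, there are thus at most $4k^2e^{-\delta^2h/8}$ such ordered pairs. Each has weight at most $1/(k\Delta)$, and the bound follows.

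For part 2, fix a matching of weight at least $1/(\Delta+1)$. Consider any partition into $q\le k/(4\Delta+4)^2$ classes. Choose a random coloring $\chi$ in which matched vertices get opposite signs and all other choices are independent and uniform. The expectation of $\mathbf E_W[\chi(i)\chi(j)]$ is at most $-1/(\Delta+1)$.

The sum of $\chi$ over a class $K$ has mean $0$ and variance at most $|K|$. So all classes can be balanced by flipping at most $\sqrt{qk}/2$ signs in expectation. Each flip changes the form by at most $4/k$. Some balanced coloring therefore has
$$\mathbf E_W[\chi(i)\chi(j)]\le-\frac1{\Delta+1}+2\sqrt{q/k}\le-\frac1{2\Delta+2}.$$
Hence a halving sequence of length $r$ can be extended whenever $2^r\le k/(4\Delta+4)^2$. ∎
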